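\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CAL}{\mathcal C_{AL}}
\newcommand{\dal}{d_{AL}}
\newcommand{\tal}{t_{AL}}
\newcommand{\pre}{\preccurlyeq}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\len}{len}

\title[A Margulis lemma for additional length graphs]{A Margulis lemma and acylindricity for additional length graphs of Artin-Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an irreducible Artin-Tits group of spherical type. Calvez and Wiest found one element of $G/Z(G)$ which is WPD on the additional length graph, and conjectured that the whole action is acylindrical. We prove, in all types, that it is acylindrical up to virtually cyclic subgroups: the elements moving two vertices at distance at least $C(\kappa+1)$ by at most $\kappa$ generate a virtually cyclic group. We also bound their number. The conjecture is thereby equivalent to a lower bound on translation lengths. We prove this bound whenever $G/Z(G)$ is hierarchically hyperbolic, which settles the conjecture in types $A_k$, $B_k$, $D_4$ and $I_2(m)$. The arguments apply to every Garside group with an additive length function.
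\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group acts by isometries on a metric space. For two points $u,v$ and $\kappa\geqslant0$, let $\Stab_\kappa(u,v)$ be the set of elements which move both $u$ and $v$ by at most $\kappa$. The action is \emph{acylindrical} if, for each $\kappa$, the cardinality of this set is uniformly bounded over all sufficiently distant pairs $u,v$. By a theorem of Osin~\cite{Osin}, a single loxodromic WPD isometry of a hyperbolic space suffices to make a non-virtually cyclic group acylindrically hyperbolic. The acylindrical action so obtained is on another space. Acylindricity of the original action, which Bowditch~\cite{Bow} proved for curve graphs, is a stronger statement.

For an irreducible Artin-Tits group of spherical type $G$, always assumed non-cyclic, a natural substitute for the curve graph is the \emph{additional length graph} $\CAL(G)$ of~\cite{CW1}. Calvez and Wiest~\cite{CW2} constructed a loxodromic WPD element for the action of $G/Z(G)$ on this hyperbolic graph, and deduced that $G/Z(G)$ is acylindrically hyperbolic. In \cite[Section 4]{CW2} they conjectured that the action itself is acylindrical.

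Acylindrical hyperbolicity has since been established for many other Artin-Tits groups \cite{CM,Cal,Vas,KO}. Less is known about the action on $\CAL$. Elements preserving a proper parabolic subgroup are elliptic, apart from the dihedral case~\cite{AC}, and Morse elements are loxodromic and WPD~\cite{CW4}; see also~\cite{CW3}. In the latter result the constants depend on the element. Our first theorem applies to all pairs of vertices at once. We write $\dal$ for the distance in $\CAL$, and $d(u,v)\geqslant\dal(u,v)$ for the canonical length of $u^{-1}v$.

\begin{theorem}\label{T:Margulis}
Let $G$ be an irreducible Artin-Tits group of spherical type, with its classical or its dual Garside structure. There is a constant $C$ such that, whenever $\dal(u,v)\geqslant C(\kappa+1)$, the set $\Stab_\kappa(u,v)\subset G/Z(G)$ generates a virtually cyclic subgroup, and
$$|\Stab_\kappa(u,v)|\leqslant C(\kappa+1)\,\frac{d(u,v)}{\dal(u,v)}.$$
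\end{theorem}

Finite groups count as virtually cyclic here. The proof shows that acylindricity can only fail because of loxodromic elements which translate very little.

\begin{theorem}\label{T:Gap}
For $G$ as in Theorem~\ref{T:Margulis}, the action of $G/Z(G)$ on $\CAL(G)$ is acylindrical if and only if the stable translation lengths of its loxodromic elements are bounded away from $0$.
\end{theorem}

We can verify this condition under a hypothesis which does not mention the Garside structure.

\begin{theorem}\label{T:Acyl}
Let $G$ be as in Theorem~\ref{T:Margulis}. If $G/Z(G)$ has a hierarchically hyperbolic subgroup of finite index, then it acts acylindrically on $\CAL(G)$. In particular the action is acylindrical in types $A_k$, $B_k$, $D_4$ and $I_2(m)$, for both Garside structures.
\end{theorem}

We do not obtain the full conjecture. In types $D_k$ ($k\geqslant5$), $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$, Theorems~\ref{T:Margulis} and~\ref{T:Gap} hold, but we do not prove the bound on translation lengths. On the other hand, Theorems~\ref{T:Margulis} and~\ref{T:Gap} and the first statement of Theorem~\ref{T:Acyl} are proved for every Garside group of finite type with an additive length function, taken modulo the least central power of $\Delta$.

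The proof of Theorem~\ref{T:Margulis} follows the classical scheme of Zassenhaus and Margulis: from two non-commuting elements with small displacement, we manufacture two with half the displacement. The main new ingredient is Proposition~\ref{P:Additive}, which says that certain local quasimorphisms coming from the lattice order are close to homomorphisms.

Section~\ref{S:Rem} fixes notation. Section~\ref{S:Proj} studies projections to preferred paths, and Section~\ref{S:Lox} studies sets of minimal displacement. Theorems~\ref{T:Margulis} and~\ref{T:Gap} are proved in Section~\ref{S:Stab}, and Theorem~\ref{T:Acyl} in Section~\ref{S:Acyl}.

\section{Reminders}\label{S:Rem}

\subsection{Garside theory}

Let $(G,P,\Delta)$ be a Garside structure of finite type; see~\cite{DDGKM}. The prefix order $\pre$ makes $G$ a lattice with finite intervals. It is invariant under left multiplication, and under right multiplication by $\Delta$. The group $G$ is torsion-free. We write
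$$x+k=x\Delta^k\quad(k\in\Z),\qquad s(x,y)=\sup(x^{-1}y)=\min\{k,\ y\pre x+k\}.$$
Thus $\inf(x^{-1}y)=-s(y,x)$. The following rules will be used constantly:
\begin{gather*}
s(x,z)\leqslant s(x,y)+s(y,z),\qquad s(x+i,y+j)=s(x,y)+j-i,\\
s(x\wedge y,z)=\max\{s(x,z),s(y,z)\},\qquad s(z,x\vee y)=\max\{s(z,x),s(z,y)\}.
\end{gather*}
The cosets $x\Delta^{\Z}$ are called \emph{vertices}, and we often denote a vertex by one of its representatives. The non-negative integers
$$d(x,y)=s(x,y)+s(y,x),\qquad \delta(x,y,z)=s(x,y)+s(y,z)-s(x,z)$$
depend only on the vertices. The function $d$ is the path metric of a locally finite graph~$X$. If $\Omega$ is the least central power of $\Delta$, then $\overline G=G/\langle\Omega\rangle$ acts on $X$, transitively on vertices and with finite stabilizers. We say that $p$ is \emph{between} $a$ and $b$ if $d(a,p)+d(p,b)=d(a,b)$, that is, if $\delta(a,p,b)=\delta(b,p,a)=0$.

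Fix an integer $n$ bounding the number of steps of any strictly increasing chain from $1$ to $\Delta$, and put $N=n!$. Let $\ell_\infty(g)=\lim d(x,g^kx)/k$ and
$$\Min(g)=\{x,\ d(x,gx)=\ell_\infty(g)\}.$$
We call $g$ \emph{straight} if this set is non-empty. For $x\in\Min(g)$ we have $d(x,g^kx)=|k|\,\ell_\infty(g)$ for all $k\in\Z$.

Lee and Lee~\cite{LL1,LL2} proved that the limits of $\inf(g^k)/k$ and $\sup(g^k)/k$ are rational numbers with denominators at most $n$. They also proved that the infimum and supremum of a super summit conjugate of $g$ are respectively the floor of the first limit and the ceiling of the second. Hence \emph{$g^N$ is straight for every $g$}. In particular $\ell_\infty(g)\geqslant 1/N$ if $g$ has infinite order in $\overline G$.

\subsection{Weighted structures and Artin-Tits groups}

The structure is \emph{weighted} if there is a homomorphism $\len\colon G\to\Z$ which is positive on atoms. In that case we take $n=\len(\Delta)$. For $x\pre y$ we have $s(x,y)\leqslant\len(x^{-1}y)\leqslant n\,s(x,y)$, so that
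\begin{equation}\label{E:Chain}
\sum_{i=1}^m s(x_{i-1},x_i)\leqslant n\,s(x_0,x_m)\qquad\text{if } x_0\pre\cdots\pre x_m.
\end{equation}
The group $\Gamma=\ker(\len)$ embeds in $\overline G$ as a torsion-free normal subgroup of finite index.

The classical~\cite{BS,Del} and dual~\cite{Bes} structures of an irreducible Artin-Tits group of spherical type are weighted, and for both of them $\overline G=G/Z(G)$. We need nothing else about them.

\subsection{The additional length graph}

The graph $\CAL$ has the same vertices as $X$. In our notation, the definition of~\cite{CW1} reads as follows. Two distinct vertices are adjacent if they are adjacent in $X$, or if they have representatives $p,q$, in some order, such that for some $e\in G$
\begin{equation}\label{E:Abs}
s(q,p)=0,\qquad s(e,p)=s(e,q),\qquad s(p,e)=s(q,e).
\end{equation}
This says that $p^{-1}q$ has infimum $0$ and is absorbed by $e^{-1}p$. Let $\tal(g)=\lim\dal(x,g^kx)/k$; the element $g$ is \emph{loxodromic} if $\tal(g)>0$.

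Given two vertices, choose representatives $a,b$ with $s(b,a)=0$. The \emph{preferred path} $A(a,b)$ is
$$\gamma(t)=(a+t)\wedge b,\qquad t=0,\dots,d(a,b).$$
For $t\leqslant t'$ we have $s(\gamma(t),\gamma(t'))=t'-t$ and $s(\gamma(t'),\gamma(t))=0$. Subpaths, reverses and translates of preferred paths are preferred.

\begin{theorem}[\cite{CW1}]
Geodesic triangles in $\CAL$ are $60$-slim. The path $A(a,b)$ is at Hausdorff distance at most $39$ from every geodesic $[a,b]$ of $\CAL$.
\end{theorem}

Applying this to initial subpaths gives
\begin{equation}\label{E:Mono}
\dal(a,\gamma(t))\leqslant\dal(a,\gamma(t'))+39\qquad\text{for } t\leqslant t'.
\end{equation}
Gromov products $(x|y)_w$ always refer to $\dal$. Let $\delta_0$ be a universal integer such that $(x|z)_w\geqslant\min\{(x|y)_w,(y|z)_w\}-\delta_0$, and put
$$K=400+2\delta_0,\qquad K_1=4K+240.$$

\section{Projections and bottlenecks}\label{S:Proj}

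In this section and the next, $G$ is any Garside group of finite type. The following is a variant, for arbitrary preferred paths, of the projections to axes used in~\cite{CW2,CW4}.

\begin{definition}
Let $\gamma=A(a,b)$, with $s(b,a)=0$. For a vertex $p$, put
$$\lambda(p)=\lambda_{a,b}(p)=\delta(b,a,p)=s(a,p)-s(b,p),\qquad\pi(p)=\gamma(\lambda(p)).$$
\end{definition}

We have $\lambda_{a,b}+\lambda_{b,a}=d(a,b)$. So $\lambda$ takes values in $[0,d(a,b)]$, and $\pi$ does not depend on the orientation of $\gamma$. Clearly $\lambda(\gamma(t))=t$, and the triangle inequality for $s$ shows that $\lambda$ is $1$-Lipschitz for $d$. The formula for $s(z,x\vee y)$ shows that $\lambda(p\vee q)$ lies between $\lambda(p)$ and $\lambda(q)$. Finally,
\begin{equation}\label{E:Formula}
s(\gamma(t),p)=\begin{cases}s(a,p)-t&\text{if } t\leqslant\lambda(p),\\ s(b,p)&\text{if } t\geqslant\lambda(p).\end{cases}
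\end{equation}

\begin{lemma}\label{L:Proj}
\begin{itemize}
\item[(a)] If $p$ is between $a$ and $b$, then $\lambda(p)=d(a,p)$ and $\dal(p,\pi(p))\leqslant1$.
\item[(b)] For every $p$ we have $|\dal(a,\pi(p))-(p|b)_a|\leqslant80$.
\item[(c)] If $y_1,\dots,y_k\in G$ satisfy $\dal(y,y_i)\leqslant\kappa$, then $\dal(y,\bigvee y_i)\leqslant\kappa+80$.
\end{itemize}
\end{lemma}

\begin{proof}
Observe first that if $e\pre x\pre y$, $s(y,e)=0$ and $s(e,x)=s(e,y)$, then $\dal(x,y)\leqslant1$. Indeed, $s(y,x)$ and $s(x,e)$ are non-positive and their sum is at least $s(y,e)$. So both vanish, and \eqref{E:Abs} holds.

(a) Choose the representative $p$ with $s(p,a)=0$. Then $s(b,p)=0$ and $\lambda(p)=s(a,p)=d(a,p)$. Apply the observation to $a\pre p\pre\gamma(\lambda(p))$.

(b) Put $a'=a+s(a,p)$ and $b'=b+s(b,p)$. Then $m=a'\wedge b'$ represents $\pi(p)$. The observation applies to $p\pre m\pre(p+s(p,m))\wedge b'$, so $\pi(p)$ is within $1$ of $A(p,b)$. Likewise it is within $1$ of $A(p,a)$. It is therefore within $40$ of the three sides of a geodesic triangle with corners $a,b,p$, which gives the estimate.

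(c) Project to $A(y,y')$, where $y'=\bigvee y_i$. Since $\lambda(y')$ is the largest value of $\lambda$, some $y_i$ has $\pi(y_i)=y'$. By (b), $\dal(y,y')\leqslant(y_i|y')_y+80\leqslant\kappa+80$.
\end{proof}

\begin{definition}
A \emph{bottleneck} of $\gamma$ is a triple $t_0<t_1<t_2$ such that $\dal(\gamma(t_{i-1}),\gamma(t_i))\geqslant K$ for $i=1,2$. It \emph{separates $p$ from $q$} if $\lambda(p)\leqslant t_0$ and $t_2\leqslant\lambda(q)$.
\end{definition}

\begin{proposition}\label{P:Bottle}
\begin{itemize}
\item[(a)] If a bottleneck $(t_0,t_1,t_2)$ separates $p$ from $q$, and $x=\gamma(t_1)$, then $\delta(p,x,q)\leqslant t_1-t_0$ and $\delta(q,x,p)\leqslant t_2-t_1$.
\item[(b)] Let $z$ be between $p$ and $q$. If bottlenecks $(t_0,t_1,t_2)$ and $(t_3,t_4,t_5)$ separate $p$ from $z$ and $z$ from $q$ respectively, then $d(z,\pi(z))\leqslant2(t_5-t_0)$.
\end{itemize}
\end{proposition}

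\begin{proof}
(a) Put $x_0=\gamma(t_0)$ and $x_2=\gamma(t_2)$. By \eqref{E:Formula}, the projection of $q$ to $A(x,x_2)$ is $x_2$, and that of $p$ to $A(x_0,x)$ is $x_0$. By Lemma~\ref{L:Proj}(b), both $(q|x_2)_x$ and $(p|x_0)_x$ are at least $K-80$. Since $(x_0|x_2)_x\leqslant39$, hyperbolicity gives $(p|q)_x\leqslant39+2\delta_0$. Hence
$$(x_2|q)_x\geqslant(p|q)_x+200.$$
Now project $p$ and $x_2$ to $A(x,q)$. If $\lambda_{x,q}(x_2)\leqslant\lambda_{x,q}(p)$, then Lemma~\ref{L:Proj}(b) and \eqref{E:Mono} would give $(x_2|q)_x\leqslant(p|q)_x+199$. Therefore
$$\delta(q,x,p)=\lambda_{x,q}(p)<\lambda_{x,q}(x_2)\leqslant d(x,x_2)=t_2-t_1.$$
The other inequality is symmetric.

(b) Let $x=\gamma(t_1)$, $x'=\gamma(t_4)$ and $r=t_5-t_0$. By (a),
$$d(p,x)+d(x,z)+d(z,x')+d(x',q)-r\leqslant d(p,q)\leqslant d(p,x)+r+d(x',q).$$
So $d(x,z)+d(z,x')\leqslant2r$. As $d(x,\pi(z))+d(\pi(z),x')\leqslant r$, we get $2d(z,\pi(z))\leqslant3r$.
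\end{proof}

This already gives a non-uniform kind of acylindricity. Zbinden~\cite{Zb} proved an analogous statement for another hyperbolic space, the contraction space.

\begin{corollary}\label{C:Finite}
If $\dal(a,b)\geqslant2\kappa+K_1$, then $\Stab_\kappa(a,b)\subset\overline G$ is finite. In particular every loxodromic element of $\overline G$ is WPD.
\end{corollary}

\begin{proof}
For $i=0,\dots,4$, let $t_i$ be the first time at which $\gamma=A(a,b)$ is at distance $\kappa+120+iK$ from $a$ in $\CAL$. Note that $\dal(b,\gamma(t_4))\geqslant\kappa+120$. If $g\in\Stab_\kappa(a,b)$, then Lemma~\ref{L:Proj}(b) and \eqref{E:Mono} give $\lambda(ga)\leqslant t_0$ and $\lambda(gb)\geqslant t_4$. So some vertex $z$ of $g\gamma$ has $\lambda(z)=t_2$. By Proposition~\ref{P:Bottle}(b), $d(z,\gamma(t_2))\leqslant2(t_4-t_0)$. Only finitely many $g$ send a vertex of $\gamma$ into this ball of $X$.
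\end{proof}

\section{Loxodromic elements}\label{S:Lox}

The next lemma says that minimal displacement can be reached from any vertex using words of bounded length. It is a lattice form of the bound on the number of cyclings due to Birman, Ko and Lee~\cite{BKL}, which was extended to tuples in~\cite{KTV}.

\begin{lemma}\label{L:Join}
Let $F\subset G$ be finite and closed under inversion, and let $x,p,q\in G$. There exist $p',q'\in G$ such that
\begin{itemize}
\item[(i)] $p'$ is a finite join of elements $wp+k$, where $k\in\Z$ and $w$ is a product of at most $n$ elements of $F$, and similarly for $q'$;
\item[(ii)] $d(y,fy)\leqslant d(x,fx)$ for all $f\in F$ and all vertices $y$ of $A(p',q')$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $T(y)=y\vee\bigvee_{f\in F}(fy-s(x,fx))$. This map commutes with joins and with $y\mapsto y+1$. Its fixed points are the $y$ such that $s(y,fy)\leqslant s(x,fx)$ for all $f\in F$. They include $x$, and they form a set closed under meets and under $y\mapsto y\pm1$. It is thus enough to show that $T^n(p)$ is fixed, for every $p$.

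There are fixed points above $p$, and intervals are finite, so there is a least one, $z$. The elements $u_j=T^j(p)\vee(z-1)$ increase in the interval $[z-1,z]$ and satisfy $T(u_j)=u_{j+1}$. By the choice of $n$, the element $u_n$ is fixed, so $u_n=z$. Substituting the equality $z=T^n(p)\vee(z-1)$ into itself gives $z=T^n(p)\vee(z-j)$ for all $j\geqslant1$. For large $j$ this reads $z=T^n(p)$.
\end{proof}

\begin{lemma}\label{L:Orbit}
Let $h$ be straight.
\begin{itemize}
\item[(a)] For $o\in\Min(h)$ and $k\geqslant0$, we have $k\,\tal(h)\leqslant\dal(o,h^ko)\leqslant k\,\tal(h)+80$.
\item[(b)] If $h$ has infinite order in $\overline G$, and $\Min(h)$ contains vertices $p,q$ with $\dal(p,q)\geqslant K_1+160$, then $h$ is loxodromic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sequence $D_k=\dal(o,h^ko)$ is subadditive. As $h^io$ is between $o$ and $h^{i+j}o$, Lemma~\ref{L:Proj}(a) gives $D_i+D_j\leqslant D_{i+j}+80$. So $D_k-80$ is superadditive.

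(b) Otherwise $\langle h\rangle\subset\Stab_{80}(p,q)$ by (a), contradicting Corollary~\ref{C:Finite}.
\end{proof}

Along the orbit of a loxodromic element, bottlenecks are evenly spaced.

\begin{definition}
Let $\rho\geqslant1$ be an integer and let $\theta\geqslant1$. A preferred path $\gamma=A(a,b)$ is a \emph{$(\rho,\theta)$-ruler} if any three consecutive multiples of $\rho$ in $[0,d(a,b)]$ form a bottleneck, and
$$\bigl|(y|b)_a-\theta\lambda(y)/\rho\bigr|\leqslant2\theta\qquad\text{for every vertex } y.$$
\end{definition}

For a ruler, since the Gromov product is $1$-Lipschitz, we have
\begin{equation}\label{E:Lip}
|\lambda(y)-\lambda(y')|\leqslant\bigl(\dal(y,y')/\theta+4\bigr)\rho.
\end{equation}
Moreover, if $z$ is between $p$ and $q$, then Proposition~\ref{P:Bottle}(b) gives
\begin{equation}\label{E:Tube}
\lambda(p)+3\rho\leqslant\lambda(z)\leqslant\lambda(q)-3\rho\quad\Longrightarrow\quad d(z,\pi(z))\leqslant10\rho.
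\end{equation}

\begin{lemma}\label{L:Ruler}
Let $p,q\in\Min(h)$, put $\rho=\ell_\infty(h)$ and $\theta=\tal(h)$, and suppose that $\theta\geqslant K+2$. For large $M$, the path $\gamma=A(h^{-M}p,h^Mp)$ is a $(\rho,\theta)$-ruler, and
$$|\lambda(p)-\lambda(q)|\geqslant\bigl(\dal(p,q)/\theta-5\bigr)\rho.$$
\end{lemma}

\begin{proof}
Write $\gamma=A(a,b)$. By Lemma~\ref{L:Proj}(a), $\dal(\gamma(j\rho),h^ja)\leqslant1$. Together with Lemma~\ref{L:Orbit}(a), this provides the bottlenecks. If $j\rho\leqslant\lambda(y)\leqslant(j+1)\rho$, then the same two facts, with \eqref{E:Mono} and Lemma~\ref{L:Proj}(b), give
$$j\theta-120\leqslant(y|b)_a\leqslant(j+1)\theta+200.$$
So $\gamma$ is a ruler.

The vertex $p$ is within $40$ of $[a,b]$, and $q$ is within $40$ of $[h^{-M}q,h^Mq]$. These geodesics are opposite sides of a quadrilateral whose other two sides are far from $q$ when $M$ is large. Hence $q$ is within $160$ of $[a,b]$. It follows that $|(p|b)_a-(q|b)_a|\geqslant\dal(p,q)-400$, which implies the last inequality.
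\end{proof}

\section{Coarse stabilizers}\label{S:Stab}

From now on $G$ is weighted. Our goal is the following re-statement of Theorem~\ref{T:Margulis} for the torsion-free subgroup $\Gamma$.

\begin{proposition}\label{P:Main}
There is a constant $C_0$ with the following property. If $\dal(u,v)\geqslant C_0(\kappa+1)$, then $\Gamma\cap\Stab_\kappa(u,v)$ is trivial, or is contained in a cyclic group whose generator $c_0$ satisfies
$$\tal(c_0)\geqslant\frac{\dal(u,v)}{2N\,d(u,v)}.$$
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{T:Margulis} and~\ref{T:Gap}, assuming Proposition~\ref{P:Main}]
Let $I=[\overline G:\Gamma]$ and $S=\Stab_\kappa(u,v)$, and suppose that $\dal(u,v)\geqslant C_0(2I\kappa+1)$. The set $S$ is closed under inversion. By Schreier's lemma, $\langle S\rangle\cap\Gamma$ is generated by products of fewer than $2I$ elements of $S$. These lie in $\Stab_{2I\kappa}(u,v)$, so $\langle S\rangle\cap\Gamma$ is cyclic.

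If $g,g'\in S$ are in the same coset of $\Gamma$, then $g^{-1}g'\in\Gamma\cap\Stab_{2\kappa}(u,v)$. Either this last set is trivial and $|S|\leqslant I$, or it lies in $\langle c_0\rangle$ and
$$|S|\leqslant I\bigl(1+4\kappa/\tal(c_0)\bigr).$$
This proves Theorem~\ref{T:Margulis} and the ``if'' part of Theorem~\ref{T:Gap}. The converse holds for every acylindrical action on a hyperbolic graph \cite[Lemma 2.2]{Bow}.
\end{proof}

\subsection{Local quasimorphisms}

We first transfer the inequality \eqref{E:Chain} from elements to functions.

\begin{lemma}\label{L:Functions}
Let $Y\subset G$ be finite. Let $\Theta_0\geqslant\cdots\geqslant\Theta_m$ be functions on $Y$, each of the form $y\mapsto\max_j\{s(x_j,y)+c_j\}$ with finitely many $x_j\in G$ and $c_j\in\mathbb R$. If $\Theta_0-\Theta_m\leqslant L$ for an integer $L$, then
$$\sum_{i=1}^m\max_Y(\Theta_{i-1}-\Theta_i)\leqslant nL.$$
\end{lemma}

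\begin{proof}
Fix $y_i\in Y$ at which $\Theta_{i-1}-\Theta_i$ is largest. Suppose first that all the constants are integers. Then $\Theta_i=s(x,\cdot)$, where $x=\bigwedge(x_j-c_j)$. Put
$$e_i=\bigvee_{y\in Y}\bigl(y-\Theta_i(y)\bigr).$$
For $y\in Y$ we have $y-\Theta_i(y)\pre e_i\pre x$, so $s(e_i,y)=\Theta_i(y)$. Furthermore $e_0\pre\cdots\pre e_m\pre e_0+L$, and $\Theta_{i-1}(y_i)-\Theta_i(y_i)\leqslant s(e_{i-1},e_i)$. We conclude by \eqref{E:Chain}.

In general, apply this case to the functions $\lfloor\Theta_i+\xi\rfloor$, evaluate at the same points $y_i$, and integrate over $\xi\in[0,1)$.
\end{proof}

\begin{proposition}\label{P:Additive}
Let $\Phi$ be a finitely generated free group with a homomorphism to $G$, and let $|\cdot|$ be its word length. Let $p,z\in G$, and put $\varphi(w)=s(wp,z)-s(p,z)$. Suppose that, for positive integers $m$ and $\eta$,
$$|\varphi(vw)-\varphi(v)-\varphi(w)|\leqslant\eta\qquad\text{whenever }|v|\leqslant3m\text{ and }|w|\leqslant m.$$
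Then $|\varphi(w)|\leqslant(4n+2)\eta$ for all $w\in[\Phi,\Phi]$ with $|w|\leqslant m$.
\end{proposition}

\begin{proof}
Define a homomorphism $\chi\colon\Phi\to\mathbb R$ by $\chi(f)=\varphi(f^m)/m$ on the basis. The function $\psi=\varphi-\chi$ satisfies the same inequality as $\varphi$. Also $\psi(1)=0$, and $|\psi(f^m)|\leqslant\eta$ for every letter $f$, that is, for every basis element or inverse of one. Put $M=\max_{|w|\leqslant m}\psi(w)$. Since $\psi(w)\geqslant-\psi(w^{-1})-\eta$ for $|w|\leqslant m$, it is enough to prove that $M\leqslant(4n+1)\eta$.

Imitating the construction of extremal norms for the joint spectral radius~\cite{RS}, we set $r=(M+\eta)/m$ and
$$\Psi(v)=\max_{|w|<m}\{\psi(vw)-r|w|\}.$$
For $|v|\leqslant3m$, and for $f$ a letter or the identity, we have
\begin{equation}\label{E:Psi}
|\Psi(v)-\psi(v)-\Psi(1)|\leqslant\eta,\qquad\Psi(vf)\leqslant\Psi(v)+r.
\end{equation}
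The first inequality is immediate. For the second, consider a term $\psi(vfw)-r|w|$ of $\Psi(vf)$. If $|fw|<m$, it is at most $\Psi(v)+r$ by definition. If $|fw|=m$, it is at most $\psi(v)+M+\eta-r(m-1)=\psi(v)+r\leqslant\Psi(v)+r$.

Choose $w=f_1\cdots f_m$ with $\psi(w)=M$, each $f_i$ being a letter or the identity, and put $w_i=f_1\cdots f_i$. For $|v|\leqslant2m$ define
$$\Theta_i(v)=\Psi(vw_i)-ri+\chi(v).$$
As $s(vx,z)=s(x,v^{-1}z)$, these are functions of $y=v^{-1}z$, of the form considered in Lemma~\ref{L:Functions}. By \eqref{E:Psi} they are non-increasing in $i$, and
$$\Theta_0(v)-\Theta_m(v)\leqslant\psi(v)-\psi(vw)+2\eta+rm\leqslant4\eta.$$
So there is an $i$ with $\Theta_{i-1}-\Theta_i\leqslant4n\eta/m$. Every $v'$ with $|v'|\leqslant m$ has the form $vw_{i-1}$ with $|v|\leqslant2m$, whence
$$\Psi(v'f_i)\geqslant\Psi(v')+r-4n\eta/m.$$
Summing over $v'=1,f_i,\dots,f_i^{m-1}$ gives $\Psi(f_i^m)-\Psi(1)\geqslant M+\eta-4n\eta$. The left-hand side is at most $2\eta$ by \eqref{E:Psi}, and we are done.
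\end{proof}

\subsection{Halving the displacement}

Throughout this subsection, $\gamma=A(a,b)$ is a $(\rho,\theta)$-ruler. Given a real number $\mu>0$, a \emph{$\mu$-configuration} consists of two non-commuting elements $g,h\in\Gamma$ and two vertices $p,q$, such that $g$ and $h$ move every vertex of $A(p,q)$ by at most $\mu$ in $X$. Its \emph{length} is $\lambda(q)-\lambda(p)$.

\begin{proposition}\label{P:Halve}
There is a constant $B$, depending only on $n$, with the following property. If there is a $\mu$-configuration of length $L\geqslant B\rho$ with $\mu\leqslant25\rho$, then $\mu\geqslant8$, and there is a $(\mu/2)$-configuration of length at least $L-12n\mu$.
\end{proposition}

\begin{proof}
Let $(g,h,p,q)$ be the configuration. Put $c=ghg^{-1}h^{-1}$ and $c'=hch^{-1}$. These are words of length at most $6$ in $g,h$. Recall that $\lambda$ is $1$-Lipschitz on $X$, so a word of length $j$ changes the value of $\lambda$ at a vertex of $A(p,q)$ by at most $j\mu$.

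\emph{Step 1: $c$ and $c'$ do not commute.} The element $c$ is non-trivial, so it has infinite order in $\overline G$. Apply Lemma~\ref{L:Join} with $F=\{c^{\pm N}\}$ and $x\in\Min(c^N)$. We get two vertices of $\Min(c^N)$ at which $\lambda$ differs from $\lambda(p)$ and $\lambda(q)$ by at most $4nN\mu\leqslant100nN\rho$. If $B$ is large, \eqref{E:Lip} and Lemma~\ref{L:Orbit}(b) show that $c$ is loxodromic. It is WPD by Corollary~\ref{C:Finite}.

By \cite[Lemma 6.5 and Corollary 6.6]{DGO}, $c$ lies in a unique maximal virtually cyclic subgroup of $\overline G$, formed by the elements which conjugate a non-trivial power of $c$ to a power of $c$. Its intersection $E$ with $\Gamma$ is torsion-free, hence cyclic. Suppose that $c'$ commutes with $c$. Then $hch^{-1}\in E$, so $h\in E$. Next $ghg^{-1}=ch\in E$ with $h\neq1$, so $g\in E$. Thus $g$ and $h$ commute, a contradiction.

\emph{Step 2: words in $c,c'$ stay close to the identity for a long time.} Put
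$$C_1=24n+35,\qquad k=\lceil16NC_1\rho/\mu\rceil,\qquad m=6k.$$
Then $m\mu$ is at most $\rho$ times a constant depending only on $n$. Let $\Phi$ be the free group on $g,h$, and let $z$ be a vertex of $A(p,q)$ with $\lambda(z)=\lambda(p)+\lfloor L/2\rfloor$. If $B$ is large, there is a bottleneck $((j-1)\rho,j\rho,(j+1)\rho)$ separating $wp$ from $w'z$ for all $w,w'\in\Phi$ of length at most $3m$. There is a similar one separating all the $w'z$ from all the $wq$. Put $x=\gamma(j\rho)$.

With $\varphi$ as in Proposition~\ref{P:Additive}, for $|v|\leqslant3m$ and $|w|\leqslant m$ we have
\begin{align*}
\varphi(vw)-\varphi(v)-\varphi(w)&=s(wp,v^{-1}z)-s(p,v^{-1}z)-s(wp,z)+s(p,z)\\
&=-\delta(wp,x,v^{-1}z)+\delta(p,x,v^{-1}z)+\delta(wp,x,z)-\delta(p,x,z).
\end{align*}
Each of these defects lies in $[0,\rho]$, by Proposition~\ref{P:Bottle}(a). So Proposition~\ref{P:Additive} applies with $\eta=2\rho$. For $w\in[\Phi,\Phi]$ with $|w|\leqslant m$, we obtain
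$$|s(p,wz)-s(p,z)|=|\varphi(w^{-1})|\leqslant(8n+4)\rho.$$
For $y\in\{z,wz\}$, we have $s(p,y)=s(p,x)+s(a,y)-j\rho-\delta(p,x,y)$, by \eqref{E:Formula}. Therefore
$$|s(a,wz)-s(a,z)|\leqslant(8n+5)\rho.$$
Using $q$ and the second bottleneck, we get the same inequality with $b$ in place of $a$. Hence $|\lambda(wz)-\lambda(z)|\leqslant(16n+10)\rho$.

Now $z$ is between $p$ and $q$, and $wz$ is between $wp$ and $wq$. By \eqref{E:Tube}, $d(z,wz)\leqslant(16n+30)\rho$. Since $s(wz,z)\geqslant s(a,z)-s(a,wz)\geqslant-(8n+5)\rho$, we conclude that
\begin{equation}\label{E:Small}
s(z,wz)\leqslant C_1\rho.
\end{equation}
This holds in particular for every product $w$ of at most $k$ elements of $F=\{c^{\pm1},c'^{\pm1}\}$.

\emph{Step 3: the new configuration.} By \eqref{E:Small},
$$1/N\leqslant\ell_\infty(c)\leqslant2C_1\rho/k\leqslant\mu/(8N),$$
so $\mu\geqslant8$. Put $r=\lceil\mu/16\rceil$. Then $rk\geqslant C_1\rho$ and $2r\leqslant\mu/2$. Let $x'$ be the join of the elements $wz-ri$, where $0\leqslant i<k$ and $w$ is a product of $i$ elements of $F$.

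We claim that $fx'\pre x'+r$ for $f\in F$. It suffices to check that $fwz-ri\pre x'+r$ for each term. This is clear if $i<k-1$. If $i=k-1$, it follows from $fwz\pre z+rk$, which is given by \eqref{E:Small}. Thus $d(x',fx')\leqslant2r\leqslant\mu/2$ for all $f\in F$.

Lemma~\ref{L:Join}, applied to $x',p,q$, now provides a $(\mu/2)$-configuration $(c,c',p',q')$. The vertex $p'$ is a join of translates of $p$ by words of length at most $6n$ in $g,h$, so $|\lambda(p')-\lambda(p)|\leqslant6n\mu$. The same holds for $q'$.
\end{proof}

\begin{corollary}\label{C:None}
There is no $25\rho$-configuration of length at least $(B+600n)\rho$.
\end{corollary}

\begin{proof}
The total loss of length in iterating Proposition~\ref{P:Halve} is at most $600n\rho$. So we could iterate forever, contradicting $\mu\geqslant8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Main}]
Put $S=\Gamma\cap\Stab_\kappa(u,v)$ and $D=\dal(u,v)$. Suppose that $S$ contains an element $h\neq1$. Lemma~\ref{L:Join}, for $F=\{h^{\pm N}\}$, and Lemma~\ref{L:Proj}(c) give vertices $p_0,q_0\in\Min(h^N)$ at distance at most $\kappa_0=nN\kappa+80$ from $u$ and $v$ in $\CAL$. If $C_0$ is large, $h$ is loxodromic by Lemma~\ref{L:Orbit}(b).

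The elements of $S$ move $p_0$ and $q_0$ by at most $\kappa+2\kappa_0$ in $\CAL$. By slimness of quadrilaterals, they move every vertex of $A(p_0,q_0)$ by at most
$$\kappa_1=2(\kappa+2\kappa_0)+K+2.$$
Since $0<\tal(h^N)\leqslant\kappa_1$, some positive power $h_1$ of $h^N$ has $\theta=\tal(h_1)\in[\kappa_1,2\kappa_1]$. Put $\rho=\ell_\infty(h_1)$. By choosing $C_0$ large, we can make $D/\theta$ as large as we wish. After exchanging $u$ and $v$ if necessary, Lemma~\ref{L:Ruler} gives a $(\rho,\theta)$-ruler with
$$\lambda(q_0)-\lambda(p_0)\geqslant(D/\theta-6)\rho.$$

We claim that every $g\in S$ commutes with $h$. Let $z$ be a vertex of $A(p_0,q_0)$ with $\lambda(z)=\lfloor(\lambda(p_0)+\lambda(q_0))/2\rfloor$, and let $f\in F=\{g^{\pm1},h^{\pm1}\}$. By \eqref{E:Lip}, $f$ changes the value of $\lambda$ at $p_0$, $z$ and $q_0$ by at most $5\rho$. Applying \eqref{E:Tube} to $z$ and to $fz$, we get $d(z,fz)\leqslant25\rho$.

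Apply Lemma~\ref{L:Join} to $z,p_0,q_0$. It gives vertices $p,q$ such that $g$ and $h$ move every vertex of $A(p,q)$ by at most $25\rho$ in $X$. By \eqref{E:Lip}, $\lambda(p)$ and $\lambda(q)$ are within $(n+4)\rho$ of $\lambda(p_0)$ and $\lambda(q_0)$. For large $D/\theta$, Corollary~\ref{C:None} shows that $g$ and $h$ commute.

As $h$ is loxodromic and WPD, its centralizer in $\Gamma$ is a cyclic group $\langle c_0\rangle$, and this group contains $S$. Finally, using \eqref{E:Lip} once more,
$$d(u,v)\geqslant\lambda(v)-\lambda(u)\geqslant(D/\theta-16)\rho\geqslant\frac{D\rho}{2\theta}.$$
Since $h_1$ is a power of $c_0$, we have $\tal(c_0)=\ell_\infty(c_0)\,\theta/\rho\geqslant D/(2N\,d(u,v))$.
\end{proof}

\section{Acylindricity}\label{S:Acyl}

To prove Theorem~\ref{T:Acyl} we must bound translation lengths from below. We first show that this follows from the thinness of certain intervals of the lattice. We then obtain thinness from hierarchical hyperbolicity.

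\subsection{Thin intervals}

Let $s(b,a)=0$ and $L=d(a,b)$, so that $a\pre b\pre a+L$. We say that $\gamma=A(a,b)$ is \emph{$W$-thin}, for an integer $W$, if $d(z,\pi(z))\leqslant W$ whenever $a\pre z\pre b$ or $b\pre z\pre a+L$. This notion is symmetric in $a$ and $b$. The next result is a quantitative counterpart of the passage from Morse to strongly contracting axes in~\cite{CW4}.

\begin{proposition}\label{P:Thin}
If $A(a,b)$ is $W$-thin, then $\dal(a,b)\geqslant d(a,b)/(12W+2)$.
\end{proposition}

\begin{proof}
For $z\in G$, put $z^\uparrow=(a+s(a,z))\wedge(b+s(b,z))$. This element represents $\pi(z)$, and $s(z^\uparrow,z)=0$. Thinness thus says that $z^\uparrow\pre z+W$ for $z$ in either interval, or in a shift of either by a power of $\Delta$. We claim that
\begin{equation}\label{E:Claim}
\lambda(p)+2W<t\leqslant\lambda(q)\quad\Longrightarrow\quad\delta(q,\gamma(t),p)\leqslant2W.
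\end{equation}

Put $x=\gamma(t)$, and choose representatives with $s(q,a)=0$ and $s(b,p)=0$. The element $z=q\wedge b$ satisfies $a\pre z\pre b$ and $s(b,z)=0$. Also $q-s(b,q)\pre z$, so $\lambda(z)\geqslant\lambda(q)\geqslant t$. Hence $x\pre z^\uparrow\pre q+W$. Therefore $q'=q+s(q,x)$ satisfies
$$s(q',x)=0,\qquad s(q',a)\geqslant-W.$$
We have $s(x,p)=0$ by \eqref{E:Formula}, so $\delta(q,x,p)=-s(q',p)$. Suppose that this is at least $j=2W+1$. Then $z'=x\vee(p+j)\pre q'$. Moreover $s(a,z')=t$, $s(b,z')=j$ and
$$b+t-L\pre x\pre z'\pre a+t.$$
By thinness, $a+j\pre(a+t)\wedge(b+j)\pre z'+W\pre q'+W$. Thus $s(q',a)\leqslant-W-1$, a contradiction. This proves \eqref{E:Claim}. By symmetry, $\delta(p,\gamma(t),q)\leqslant2W$ if $\lambda(p)\leqslant t<\lambda(q)-2W$.

Suppose now that $\lambda(y)>\max\{\lambda(y'),\lambda(y'')\}+6W+1$. Take $t$ to be this maximum plus $2W+1$, and $x=\gamma(t)$. Then $d(x,y)>4W$, and our two inequalities give
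$$\delta(y',y,y'')\geqslant\delta(y',x,y'')+d(x,y)-4W>0.$$
The same conclusion holds if $\lambda(y)<\min\{\lambda(y'),\lambda(y'')\}-6W-1$.

Let $p,q,e$ satisfy \eqref{E:Abs}, so that $\delta(e,q,p)=\delta(q,p,e)=0$. If we had $|\lambda(p)-\lambda(q)|>12W+2$, then one of $p,q$ could play the role of $y$ above, with the remaining two vertices as $y',y''$ in either order. This is impossible. So $\lambda$ changes by at most $12W+2$ along every edge of $\CAL$, and the proposition follows.
\end{proof}

\subsection{Hierarchically hyperbolic quotients}

Suppose that $\overline G$ has a hierarchically hyperbolic subgroup $H$ of finite index. This property passes to subgroups of finite index, so we may assume that $H$ is normal in $\overline G$ and contained in $\Gamma$. Then $H$ acts freely on the vertices of $X$, and we fix an $H$-equivariant quasi-isometry $X\to H$.

By \cite[Theorem B]{ABD}, we can choose the hierarchical structure so that every Morse element of $H$ is loxodromic on the top-level hyperbolic space $\mathcal CS$. We write $d_U(x,y)$ for the distance between the projections of two vertices of $X$ to the space of a domain $U$. These projections are uniformly coarsely Lipschitz. We use three further facts from \cite{BHS1,BHS2}.
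\begin{itemize}
\item[(H1)] The action of $H$ on $\mathcal CS$ is acylindrical. Hence its loxodromic elements have translation lengths bounded away from $0$.
\item[(H2)] Each domain $U\neq S$ has an associated subset of $\mathcal CS$, of uniformly bounded diameter. If $d_U(x,y)$ exceeds a uniform constant, then every geodesic joining the projections of $x$ and $y$ to $\mathcal CS$ passes uniformly close to this subset.
\item[(H3)] For every large enough threshold, $d(x,y)$ equals the sum of those $d_U(x,y)$ which exceed the threshold, up to multiplicative and additive errors depending on the threshold.
\end{itemize}

Let $g\in\overline G$ be loxodromic on $\CAL$. It is WPD, hence Morse \cite[Theorem 6.8]{DGO}, \cite[Theorem 1]{Sis}. Below, \emph{uniform} means independent of $g$. By (H1), there is a uniform positive integer $k_0$ such that $h=g^{k_0}$ is straight, lies in $H$, and has translation length $\sigma$ on $\mathcal CS$ larger than any given uniform constant. Choose $o\in\Min(h)$, and put
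$$o_j=h^jo,\qquad\rho=\ell_\infty(h).$$
Let $\alpha\colon\mathbb R\to\mathcal CS$ be a uniform quasi-geodesic with $h\alpha(t)=\alpha(t+\sigma)$. For a vertex $y$ of $X$, let $\beta(y)$ be the parameter of a point of $\alpha$ nearest to the projection of $y$, normalized so that $\beta(o)=0$. Then $\beta$ is uniformly coarsely Lipschitz, and $\beta(o_j)=j\sigma$ up to a uniform error. We take $\sigma$ large compared with these constants and with those of (H2).

The next lemma is of the kind found in \cite{Beh,ABD,AB}. What matters here is that the error is linear in $\rho$.

\begin{lemma}\label{L:Contract}
There is a uniform constant $C_2$ such that, if $\beta(p)\leqslant(k-1)\sigma$ and $\beta(q)\geqslant k\sigma$, then $d(p,o_k)\leqslant C_2(d(p,q)+\rho)$.
\end{lemma}

\begin{proof}
We claim that for every domain $U$, up to a uniform additive error,
\begin{equation}\label{E:Dom}
d_U(p,o_k)\leqslant d_U(p,q)+d_U(o_{k-1},o_k).
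\end{equation}
For $U=S$, this holds because the geodesics $[p,q]$ and $[o_{k-1},o_k]$ of $\mathcal CS$ both pass uniformly close to $\alpha((k-\frac12)\sigma)$.

Let $U\neq S$. Up to uniform errors, the geodesic $[p,o_{k-1}]$ projects to parameters at most $(k-1)\sigma$ on $\alpha$, and $[o_k,q]$ projects to parameters at least $k\sigma$. So they cannot both pass close to the subset associated with $U$. By (H2), one of $d_U(p,o_{k-1})$ and $d_U(o_k,q)$ is uniformly bounded. In either case \eqref{E:Dom} follows.

When the left-hand side of \eqref{E:Dom} is large, one of the terms on the right is at least a quarter of it. The lemma now follows from (H3), used with two thresholds, since $d(o_{k-1},o_k)=\rho\geqslant1$.
\end{proof}

\begin{lemma}\label{L:Morse}
There is a uniform integer $\Lambda'$ with the following property. Let $x_0,\dots,x_l$ be an edge path in $X$ with endpoints in $\{o_j\}_{j\in\Z}$, such that $|i-j|\leqslant n\,d(x_i,x_j)$ for all $i,j$. Then the path stays within $\Lambda'\rho$ of $\{o_j\}_{j\in\Z}$.
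\end{lemma}

\begin{proof}
Choose an integer $\Lambda\geqslant(4n+1)C_2$. Consider a subpath whose interior vertices are at distance more than $\Lambda\rho$ from the orbit, and whose ends are at distance $\Lambda\rho$ from $o_i$ and $o_j$. We may assume $i\leqslant j$. Extend it by geodesics to a path $\omega$ from $o_i$ to $o_j$. The length of $\omega$ is at most $n(j-i+4\Lambda)\rho$.

Let $i+2\Lambda\leqslant k\leqslant j-2\Lambda$. Every vertex of $\omega$ is at distance at least $\Lambda\rho$ from $o_k$. Let $q_k$ be the first vertex of $\omega$ with $\beta\geqslant k\sigma$, and let $p_k$ be the last vertex before it with $\beta\leqslant(k-1)\sigma$. By Lemma~\ref{L:Contract}, $d(p_k,q_k)\geqslant4n\rho$.

The subpaths from $p_k$ to $q_k$, for $k$ of a fixed parity, have disjoint interiors. Hence $2n(j-i-4\Lambda)\leqslant n(j-i+4\Lambda)$, that is, $j-i\leqslant12\Lambda$. So $\omega$ has length at most $16n\Lambda\rho$, and we can take $\Lambda'=16n\Lambda$.
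\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Acyl}]
Keep the above notation, and let $M\geqslant1$. Let $a,b$ represent $o_0,o_M$, with $s(b,a)=0$. We show that $A(a,b)$ is $8\Lambda'\rho$-thin.

Let $a\pre z\pre b$. Refine this chain to a strictly increasing chain $x_0,\dots,x_l$ whose steps are simple elements. For $i\leqslant j$ we have $s(x_j,x_i)=0$, so \eqref{E:Chain} gives $j-i\leqslant n\,d(x_i,x_j)$. By Lemma~\ref{L:Morse}, $z$ is within $\Lambda'\rho$ of some $o_j$. Since $d(a,z)$ and $d(z,b)$ are at most $M\rho$, we have $-\Lambda'\leqslant j\leqslant M+\Lambda'$. Thus $z$ is within $2\Lambda'\rho$ of some $o_j$ with $0\leqslant j\leqslant M$. The same argument applies when $b\pre z\pre a+M\rho$.

It also applies to $\pi(z)$, which is therefore within $2\Lambda'\rho$ of some $o_{j'}$ with $0\leqslant j'\leqslant M$. By Lemma~\ref{L:Proj}(a), $\lambda(o_j)=j\rho$ and $\lambda(o_{j'})=j'\rho$. As $\lambda(z)=\lambda(\pi(z))$, we get $|j-j'|\leqslant4\Lambda'$, and so $d(z,\pi(z))\leqslant8\Lambda'\rho$.

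Proposition~\ref{P:Thin} now gives $\dal(o,h^Mo)\geqslant M/(96\Lambda'+2)$ for all $M$. Hence
$$\tal(g)\geqslant\frac1{k_0(96\Lambda'+2)}$$
for every loxodromic element $g$. By Theorem~\ref{T:Gap}, the action is acylindrical.

It remains to check the hypothesis in the listed types. In types $A_k$ and $B_k$, the group $G/Z(G)$ has finite index in the mapping class group of a sphere with $k+2$ punctures~\cite{CC}. In type $D_4$, it has finite index in the mapping class group of a torus with three punctures~\cite{Sor}. In type $I_2(m)$ it is virtually free. All these groups are hierarchically hyperbolic~\cite{BHS2}.
\end{proof}

\begin{remark}
Hierarchical hyperbolicity was used only through Lemma~\ref{L:Morse}. To finish the proof of the conjecture in the remaining types, it would be enough to prove the conclusion of that lemma for them. This is a Morse property for loxodromic elements, with a constant which is linear in their stable canonical length.
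\end{remark}

\end{document}
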